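# Neighborhood order probabilities in a finite hypercube of arbitrary dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ points be drawn independently and uniformly in a $d$-dimensional hypercube with free boundaries. We study the probability that a point is the $m$th nearest neighbor of its own $n$th nearest neighbor, in every limit in which $N$ or $d$ is large. For fixed $d$, this probability equals the Cox value plus exactly $d$ finite-size terms, up to an exponentially small error. When $d$ and $N$ grow together, it is not monotonic in $N$. It decays as $N^{-1/11+o(1)}$ while $\log N\ll d$, it is exponentially small in $d$ when $\log N$ is proportional to $d$, and it recovers the Cox value only when $N^{1/d}\gg d$. The recovery follows an explicit one-parameter family of laws that contains the random link law. Outside the regime $\log N\asymp d$, a single saddle-point formula gives the probabilities with vanishing relative error. Inside it, we obtain the exact exponential rate.

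## 1. Introduction

In the random point problem, a disordered medium consists of $N$ independent uniform points of $[0,1]^d$, and each point ranks the others by Euclidean distance. We write $P^{(d,N)}_{m,n}$ for the probability that a given point has rank $m$ in the list of its own $n$th neighbor. These probabilities enter tests of spatial randomness and the theory of deterministic walks in random media. They also count clusters, since the nearest neighbor graph has on average $NP^{(d,N)}_{1,1}/2$ components [1].

Their study goes back to Clark and Evans [2]. Cox [3] computed them for a Poisson process. Schilling [4] and Henze [5] showed that the Cox values are the limits as $N\to\infty$ at fixed $d$ for general classes of densities, and Schilling then let $d\to\infty$. Terçariol, Kiipper and Martinez [6] gave a short derivation of the Cox formula and the first correction to its high dimensional limit,

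$$P^{(rl)}_{m,n}=\binom{m+n-2}{m-1}2^{1-m-n}.\tag{1}$$

They also solved, for finite $N$, the random link model, in which all distances are independent. That model describes high dimensional media with periodic boundaries. They left open the case of finite size and finite dimensionality. For $d=1$, the mean and variance of the number of mutual nearest neighbors are known exactly [7].

With free boundaries the order of the limits matters. Newman, Rinott and Tversky [8] found this for the number of points that choose a given point as nearest neighbor, an effect now called hubness [9]. The closest result on mutual neighbors in a joint limit is due to Chen [10]. For Gaussian points with $d$ proportional to $\log N$, Theorem 2 of that paper shows that their fraction tends to zero, without a rate. To our knowledge, neither the decay rate nor the size at which the Cox formula becomes valid has been determined.

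Here we obtain both for the hypercube, at all fixed ranks $m,n$. The relevant parameters are

$$c=\frac{\log N}{d},\qquad \lambda=\frac{d\,N^{-1/d}}{\sqrt{2\pi e}}.$$

In Sec. 2 we treat fixed $d$ and fixed $N$. In Sec. 3 we derive the main formula, Eq. (17), which holds when $c\to0$ or $c\to\infty$, and we extract its explicit forms. Sec. 4 treats the remaining case, in which $c$ has a finite positive limit. The local limit estimates are proved in the Appendix. Table 1 summarizes the outcome. Every sequence with $\max(d,N)\to\infty$ has a subsequence that falls in one of its rows.

| Regime | $P^{(d,N)}_{1,1}$ | All ranks |
|---|---|---|
| $d$ fixed, $N\to\infty$ | Cox value plus $d$ terms | Eq. (5) |
| $N$ fixed, $d\to\infty$ | Gaussian double integral | Eq. (6) |
| $1\ll\log N\ll d$ | $N^{-1/11+o(1)}$ | Eqs. (19), (20) |
| $\log N\sim c_0d$ | $e^{-dI(c_0)+o(d)}$, with $I(c_0)>0$ | Eq. (24) |
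| $1\ll N^{1/d}\ll d$ | $e^{-(\kappa+o(1))\lambda}$ | Eq. (23) |
| $\lambda\to\lambda_0\in(0,\infty)$ | $F_{1,1}(\lambda_0)\in(0,1/2)$ | Eq. (21) |
| $N^{1/d}\gg d$ | $1/2$ | Eq. (1) |

*Table 1. Asymptotic regimes. In the last five rows both $d$ and $N$ diverge. The constant $\kappa>0$ is given in Eq. (13).*

Throughout, $m$ and $n$ are fixed, $C$ is a positive constant that may change from line to line, and $\Phi$ is the standard normal distribution function.

## 2. Cox Probabilities in a Finite Hypercube

Let $X,Y$ be two of the points and $R=|X-Y|^2$. Let $U$ and $V$ be the volumes, inside the hypercube, of the balls of squared radius $R$ centered at $X$ and $Y$. Let $W$ be the volume common to both. Then $Y$ is the $n$th neighbor of $X$, and $X$ is the $m$th neighbor of $Y$, exactly when for some $i$:

1. the overlap contains $i$ points;
2. the two crescents contain $n-1-i$ and $m-1-i$ points;
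3. the other $N-2-q$ points lie outside both balls, where $q=m+n-2-i$.

There are $N-1$ choices for $Y$. Hence

$$P^{(d,N)}_{m,n}=(N-1)\,\mathbb E\,g,\qquad g=\sum_i\frac{(N-2)!\;W^i(U-W)^{n-1-i}(V-W)^{m-1-i}(1-U-V+W)^{N-2-q}}{i!\,(n-1-i)!\,(m-1-i)!\,(N-2-q)!}.\tag{2}$$

Given $X$, the volume $U$ is the distribution function of $|X-Y|$ evaluated at $|X-Y|$. So $U$ is uniform on $(0,1)$, and so is $V$. The binomial lower tail bound then gives

$$g\le Ce^{-N\max(U,V)/2},\qquad (N-1)\,\mathbb E\,[\,g;\ N\max(U,V)\ge u\,]\le Ce^{-u/2}.\tag{3}$$

On a torus $U=V$ identically. In the hypercube the two volumes differ, and this is the origin of the effects found below.

### 2.1. Fixed Dimensionality

Write $Y=X+r\mathbf e$ with $|\mathbf e|=1$. By Eq. (3), we may restrict to $r<r_0$, for a small constant $r_0$ depending on $d$, at an exponentially small cost. Reflections reduce the integral to $X\in[0,1/2]^d$, with a factor $2^d$. Both balls lie within distance $2r$ of $X$, so only the faces through the origin can cut them.

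Put $\xi=X/r$. For $\mathcal K\subset\{1,\dots,d\}$, let $O_{\mathcal K}=\{z:z_j\ge-\xi_j\text{ for all }j\in\mathcal K\}$. Let $u_0,u_1,w$ be the volumes, inside $O_{\mathcal K}$, of the unit balls centered at $0$ and $\mathbf e$ and of their overlap. Set $u_\cup=u_0+u_1-w$, which is bounded above and away from zero.

Let $g_{\mathcal K}$ be $\mathbf 1\{\mathbf e\in O_{\mathcal K}\}$ times $g$ evaluated at $(U,V,W)=r^d(u_0,u_1,w)$. By inclusion and exclusion, the integrand is

$$g_{\{1,\dots,d\}}=\sum_{\mathcal H}\ \sum_{\mathcal K\subset\mathcal H}(-1)^{|\mathcal H|-|\mathcal K|}g_{\mathcal K}.$$

The inner sum depends on $\xi$ only through the coordinates in $\mathcal H$. It vanishes if one of them exceeds 2, because that face then cuts nothing. For $|\mathcal H|=k$, the measure $2^d\,dX$ therefore reduces to $(2r)^k\,d\xi$ on $[0,2]^k$.

Extend the radial integral up to $u_\cup r^d=1$, again at an exponentially small cost. It becomes a beta integral:

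$$\frac{(N-1)!}{(N-2-q)!}\int r^{d-1+k+dq}(1-u_\cup r^d)^{N-2-q}\,dr=\frac{\Gamma(q+1+k/d)}{d\;u_\cup^{\,q+1+k/d}}\;\frac{\Gamma(N)}{\Gamma(N+k/d)}.$$

The last factor does not depend on $q$ or on the geometry. Define the numbers

$$A_k=\frac{2^k}{d}\binom dk\int_{|\mathbf e|=1}\!d\mathbf e\int_{[0,2]^k}\!d\xi\sum_{\mathcal K\subset\{1,\dots,k\}}(-1)^{k-|\mathcal K|}\,\mathbf 1\{\mathbf e\in O_{\mathcal K}\}\sum_i\frac{\Gamma(q+1+\frac kd)\,w^i(u_0-w)^{n-1-i}(u_1-w)^{m-1-i}}{i!\,(n-1-i)!\,(m-1-i)!\;u_\cup^{\,q+1+k/d}},\tag{4}$$

which do not depend on $N$. We have shown that

$$\boxed{\,P^{(d,N)}_{m,n}=\sum_{k=0}^{d}A_k\,\frac{\Gamma(N)}{\Gamma(N+k/d)}+O(e^{-N/C}),}\tag{5}$$

with constants depending on $d,m,n$.

The term $A_0$ is the Cox probability. The $k$th term comes from the faces of codimension $k$ and is $O(N^{-k/d})$. For $d=m=n=1$ one finds $A_0=2/3$ and $A_1=2(\frac1{18}-\frac19+\frac1{18})=0$, in agreement with [7]. Such gamma ratios appear in the work of Percus and Martin on neighbor distances [11], and an expansion over faces appears in a study of connectivity [12].

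### 2.2. Fixed Size

Let $d\to\infty$ at fixed $N$, and apply the central limit theorem to the squared distances, as in [8, 13]. With $\bar x=x-1/2$, one has $(x-y)^2=\bar x^2+\bar y^2-2\bar x\bar y$. These terms are uncorrelated, also between different pairs of points, and have variances $1/180$, $1/180$ and $5/180$.

The centered and rescaled squared distances thus converge to $\xi_i+\xi_j+\sqrt5\,\eta_{ij}$, with independent standard normal $\xi_i$ and $\eta_{ij}$. The limit has no ties, so the ranks converge as well. Conditioning on $\xi_1,\xi_2,\eta_{12}$ shows that the limit of $P^{(d,N)}_{m,n}$ is Eq. (2) with

$$U=\Phi(G),\qquad V=\Phi(G'),\qquad W=\Phi_{1/6}(G,G').\tag{6}$$

Here $G,G'$ are standard normal with correlation $5/6$, and $\Phi_{1/6}$ is the bivariate normal distribution function with correlation $1/6$. Replacing the two correlations by $1$ and $0$ gives the finite-size random link law of [6].

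## 3. High Dimensionality Probabilities

In this section $d,N\to\infty$, with either $c\to0$ (sparse systems) or $c\to\infty$ (dense systems). No further relation between $d$ and $N$ is assumed.

### 3.1. Saddle Point

For $t\ge0$ and $x,z\in[0,1]$, define

$$\ell_t(x)=\log\int_0^1e^{-t(x-z)^2}dz,\qquad K_t(x,z)=e^{-t(x-z)^2-\ell_t(x)}.$$

Under the density $K_t(x,\cdot)$, the variable $(z-x)^2$ has mean $\mu_t(x)=-\partial_t\ell_t(x)$, and $t(z-x)^2$ has variance $v_t(x)=t^2\partial_t^2\ell_t(x)$. The relative entropy of this density with respect to the uniform one is $h_t=-\ell_t-t\mu_t$. It satisfies $t\,\partial_th_t=v_t$. We write $\tau=\min(t,1)$.

For a probability measure $\nu$ on the unit square, let $\nu^{\mathsf T}$ be its image under the exchange of coordinates, and put

$$\Lambda_t(\nu)=-\int[\,t(x-y)^2+\ell_t(x)\,]\,d\nu .$$

Let $\nu_d$ be the empirical measure of the coordinate pairs $(X_i,Y_i)$. Bounding the indicators of the balls by exponentials gives

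$$U\le e^{-d\Lambda_t(\nu_d)},\qquad W\le e^{-d[\Lambda_t(\nu_d)+\Lambda_{t'}(\nu_d^{\mathsf T})]/2}\prod_iB_{t,t'}(X_i,Y_i),\tag{7}$$

where $B_{t,t'}(x,y)=\int_0^1\sqrt{K_t(x,z)K_{t'}(y,z)}\,dz\le1$.

Now set

$$\theta=t(x-y)^2+\tfrac12[\ell_t(x)+\ell_t(y)],\qquad s=\ell_t(x)-\ell_t(y),\qquad Z=\int_0^1\!\!\int_0^1e^{-\gamma\theta}dx\,dy.$$

Angular brackets and variances will refer to the symmetric density $e^{-\gamma\theta}/Z$, taken independently in each of the $d$ coordinates. We choose $t>0$ and $\gamma\in[1/2,2]$ so that

$$\langle(x-y)^2\rangle=\langle\mu_t(x)\rangle,\qquad\langle h_t(x)\rangle=c.\tag{8}$$

It follows that $\langle\theta\rangle=-c$. We write $v=\langle v_t(x)\rangle$ and $\sigma^2=\operatorname{Var}\theta$. By Eq. (A.1), any solution has $t\to0$ in sparse systems and $t\to\infty$ in dense systems.

**Small $t$.** Here $\ell_t=-t\mu_0+t^2w_0/2+O(t^3)$, where $\mu_0=1/12+\bar x^2$ and $w_0=1/180+\bar x^2/3$. The uniform average of $w_0$ is $1/30$. The leading term of $\theta/t$ is $(\bar x^2+\bar y^2)/2-2\bar x\bar y-1/12$, which has uniform average $0$ and variance $11/360$. Therefore

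$$\frac{\langle(x-y)^2-\mu_t(x)\rangle}{t}=\frac{12-11\gamma}{360}+O(t),\qquad\log Z=\frac{\gamma(11\gamma-12)}{720}\,t^2+O(t^3).$$

The first expression is analytic in $(t,\gamma)$. For small $t$ it has a unique zero $\gamma(t)\in[1/2,2]$, which is continuous in $t$. At this zero,

$$\gamma=\tfrac{12}{11}+O(t),\qquad\log Z=O(t^3),\qquad(c,\,v,\,\sigma^2,\,\operatorname{Var}s)=t^2\left(\tfrac1{60},\tfrac1{30},\tfrac{11}{360},\tfrac1{90}\right)+O(t^3).\tag{9}$$

**Large $t$.** With $\varepsilon=(2t)^{-1/2}$,

$$e^{\ell_t(x)}=\sqrt{\pi/t}\;\big[\Phi(x/\varepsilon)+\Phi((1-x)/\varepsilon)-1\big].$$

The bracket is bounded away from zero. It approaches 1 at a Gaussian rate outside two boundary layers of width $\varepsilon$. Up to $O(\varepsilon)$, averages may thus be computed as if $K_t$ were not truncated and $x-y$ were normal with variance $\varepsilon^2/\gamma$.

In particular, $t\langle(x-y)^2-\mu_t(x)\rangle=1/(2\gamma)-1/2+O(\varepsilon)$, and its $\gamma$ derivative is $-1/(2\gamma^2)+O(\varepsilon)$. Again there is a unique continuous zero $\gamma(t)$, and

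$$\gamma=1+O(\varepsilon),\qquad v,\ \sigma^2=\tfrac12+O(\varepsilon),\qquad c=-\log(\sqrt{2\pi e}\,\varepsilon)+O(\varepsilon).\tag{10}$$

The last relation says that $d\varepsilon=\lambda\,(1+O(\varepsilon))$. In both limits, the intermediate value theorem now shows that Eq. (8) has a solution. Any solution may be used below.

For large $t$, the variable $s$ is bounded and is appreciable only in the two layers. Rescale $(x,y)=\varepsilon(\xi,\eta)$ there. Dominated convergence gives, for continuous $f$ with $f(s)=O(s^2)$,

$$\frac{\langle f(s)\rangle}{\varepsilon}\to\int f\,d\Pi:=2\int_0^\infty\!\!\int_0^\infty f\!\left(\log\frac{\Phi(\xi)}{\Phi(\eta)}\right)\frac{\Phi'(\xi-\eta)}{\sqrt{\Phi(\xi)\Phi(\eta)}}\,d\xi\,d\eta .\tag{11}$$

At $\gamma=1$ one has exactly

$$1-Z=\tfrac12\iint e^{-t(x-y)^2}\big(e^{-\ell_t(x)/2}-e^{-\ell_t(y)/2}\big)^2dx\,dy,$$

and the same rescaling evaluates this as $\kappa\varepsilon+O(\varepsilon^2)$. The function $\log Z$ has $\gamma$ derivative $c$ at the saddle point, and its second derivative is bounded. Hence, at the saddle point,

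$$N^{1-\gamma}Z^d=\exp[-\kappa\lambda+O(\lambda^2/d)],\tag{12}$$

where

$$\kappa=\int_0^\infty\!\!\int_0^\infty\Phi'(\xi-\eta)\big[\Phi(\xi)^{-1/2}-\Phi(\eta)^{-1/2}\big]^2d\xi\,d\eta>0.\tag{13}$$

### 3.2. Derivation of the Probabilities

Put $M=d\tau^2$, so that $M\asymp\min(\log N,d)\to\infty$ and $dv\asymp d\sigma^2\asymp M$. Define

$$j_0=\tfrac12\log(2\pi dv),\qquad L=\log N-j_0,\qquad a=L-d\Lambda_t(\nu_d),\qquad b=L-d\Lambda_t(\nu_d^{\mathsf T}).$$

Then $T=(a+b)/2=L+\sum_i\theta(X_i,Y_i)$ has mean $-j_0=O(\log M)$, and $S=a-b=\sum_is(X_i,Y_i)$. Changing the measure in Eq. (2) gives the exact identity

$$P^{(d,N)}_{m,n}=(N-1)\,N^{-\gamma}Z^d\,(2\pi dv)^{\gamma/2}\,\langle e^{\gamma T}g\rangle.\tag{14}$$

We evaluate the last average up to $o(\omega)$, where

$$\omega=[\,d\sigma^2(1+\operatorname{Var}S)\,]^{-1/2}.$$

By Eqs. (9) and (12), the prefactor times $\omega$ is at least $e^{-CM}$.

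**(i) Radii of prescribed volume.** For $|j|\le M/120$, define $t_j$ and $\rho_j$, as functions of $X$, by

$$\sum_ih_{t_j}(X_i)=L-j,\qquad\rho_j=\sum_i\mu_{t_j}(X_i).$$

Then $\rho_j$ is continuous and increasing in $j$. By Eq. (A.1), $t_j\asymp t$ uniformly in $X$. By Eq. (A.2), when $R=\rho_j$,

$$NU=(1+o(1))\,e^j\Big[dv\Big/\sum_iv_{t_j}(X_i)\Big]^{1/2}\asymp e^j.\tag{15}$$

For fixed $X$, both $a$ and $U$ increase with $R$. Let $a_j$ be the value of $a$ at $R=\rho_j$, and let $\Delta_X=\sum_ih_t(X_i)-L$.

The function $t'\mapsto L+t'\rho_j+\sum_i\ell_{t'}(X_i)$ equals $a_j$ at $t'=t$ and has minimum $j$ at $t'=t_j$. Its second derivative is of order $M/t^2$ between these points. Also, $t\,\partial_th_t=v_t$ gives $|\Delta_X+j|\asymp M|\log(t/t_j)|$. Therefore

$$0\le a_j-j\le\frac{C(\Delta_X+j)^2}{M},\qquad\Big|\log\frac{t_j}{t}\Big|\le\frac{C|\Delta_X+j|}{M}.\tag{16}$$

The same statements hold for $Y,V,b$.

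**(ii) A dominating function.** If $R>\rho_{M/120}$ for either point, then $N\max(U,V)\ge e^{M/120}/C$. By Eq. (3), such pairs contribute at most $C\exp(-e^{M/120}/C)$ to the probability, and we discard them.

For the other pairs, let $j\ge0$ be the smallest value with $R\le\rho_j$ for the point $X$. Eq. (16) gives $a\le Cj+C\Delta_X^2/M$. If $j>0$, Eq. (15) gives $NU\ge e^j/C$. Whether or not $j$ vanishes,

$$e^{-NU/4}\le C\exp[-2\max(a,0)+C\Delta_X^2/M].$$

Since $g\le Ce^{-N(U+V)/4}$ and $1/2\le\gamma\le2$, we obtain

$$e^{\gamma T}g\le C\,e^{-(|a|+|b|)/4}\,e^{C(\Delta_X^2+\Delta_Y^2)/M}.$$

**(iii) Removal of atypical points.** Split the coordinates into two halves, labeled $r=1,2$. Let $\Xi_r$ be the sum of the squares of four sums over half $r$:

$$\sum_i\frac{h_t(X_i)-c}{\sqrt M},\qquad\sum_i\frac{v_t(X_i)-v}{dv},$$

and the same two for $Y$.

Each square has the form $(\sum\zeta_i)^2/d$, with independent, identically distributed, centered $\zeta_i$ such that $|\zeta_i|\le C$ and $\operatorname{Var}\zeta_i\to0$. For the first sum this holds because $\operatorname{Var}h_t$ is $O(t^4)$ for small $t$ and $O(\varepsilon)$ for large $t$. For the second, $\zeta_i=O(d^{-1/2})$. Uniformly in $u$,

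$$\log\langle e^{u\zeta}\rangle\le\min\big(C|u|,\;u^2e^{C|u|}\operatorname{Var}\zeta\big)\le o(1)\,u^2.$$

Write the exponential of a square as a Gaussian average and use Hölder's inequality. This gives $\langle e^{p\Xi_r}\rangle\to1$ for every fixed $p>0$. Consequently $\langle e^{C\Xi_r};\Xi_r>\delta\rangle\to0$ if $\delta\to0$ slowly enough.

Since $\langle\Delta_X\rangle=j_0=o(\sqrt M)$, we have $(\Delta_X^2+\Delta_Y^2)/M\le1+C\max_r\Xi_r$. Conditionally on either half, the average of $e^{-(|a|+|b|)/4}$ is at most $C\omega$, by Eq. (A.4) applied to the other half. The event $\max_r\Xi_r>\delta$ thus contributes at most

$$C\omega\sum_r\langle e^{C\Xi_r};\Xi_r>\delta\rangle=o(\omega).$$

On the complementary event, Eq. (A.4) shows that the region $|a|+|b|>k$ contributes at most $C\omega e^{-k/8}$.

**(iv) The main region.** Fix $k$, and suppose that $\max_r\Xi_r\le\delta$ and $|a|+|b|\le k$. Then $\Delta_X=o(\sqrt M)$ and $\sum_iv_t(X_i)\sim dv$. For $|j|\le k+1$, Eq. (16) gives $a_j=j+o(1)$ and $t_j/t\to1$. Eqs. (15) and (A.1), with monotonicity in $R$, yield

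$$NU=(1+o(1))\,e^a,\qquad NV=(1+o(1))\,e^b.$$

Moreover, $R\ge\rho_{-k-1}\ge d\tau/(Ct)$. Eqs. (7) and (A.3) then give $NW\le e^{T+j_0-M/C}\to0$. Only the term $i=0$ of Eq. (2) survives, and uniformly in this region

$$e^{\gamma T}g=f(T,S)+o(1),\qquad f=e^{\gamma T}\,\frac{\exp[(n-1)a-e^a]}{(n-1)!}\,\frac{\exp[(m-1)b-e^b]}{(m-1)!}.$$

The region has probability $O(\omega)$, and $f\le Ce^{-(|a|+|b|)/4}$ everywhere. Letting $k\to\infty$ after $d,N\to\infty$, we conclude that $\langle e^{\gamma T}g\rangle=\langle f\rangle+o(\omega)$.

Eq. (A.5) reduces $\langle f\rangle$ to the integral of $f$ over $T$, which is a gamma integral:

$$H_\gamma(S)=\int f(T,S)\,dT=\frac{\Gamma(m+n-2+\gamma)}{\Gamma(m)\Gamma(n)}\,\frac{e^{(n-m)S/2}}{[2\cosh(S/2)]^{m+n-2+\gamma}}.$$

We have $\langle H_\gamma(S)\rangle\ge(1+\operatorname{Var}S)^{-1/2}/C$. This follows from Chebyshev's inequality when $\operatorname{Var}S$ is bounded, and from Eq. (A.6) otherwise. The error $o(\omega)$ is therefore negligible. We have proved that, **whenever $d,N\to\infty$ with $c\to0$ or $c\to\infty$,**

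$$\boxed{\,P^{(d,N)}_{m,n}=(1+o(1))\;N^{1-\gamma}Z^d\;\frac{(2\pi dv)^{\gamma/2}}{(2\pi d\sigma^2)^{1/2}}\;\langle H_\gamma(S)\rangle .}\tag{17}$$

Here $(t,\gamma)$ solves Eq. (8), and $S$ is a sum of $d$ independent copies of $s$. If $\operatorname{Var}S\to\infty$, Eq. (A.6) and a beta integral give

$$\langle H_\gamma(S)\rangle\sim\frac{1}{\sqrt{2\pi\operatorname{Var}S}}\;\frac{\Gamma(m-1+\gamma/2)\,\Gamma(n-1+\gamma/2)}{\Gamma(m)\,\Gamma(n)}.\tag{18}$$

### 3.3. Sparse Systems

Let $N\to\infty$ with $\log N=o(d)$. By Eq. (9), $dv\sim2\log N$, $d\sigma^2\sim\frac{11}6\log N$ and $\operatorname{Var}S\sim\frac23\log N$. Also, $N^{1-\gamma}Z^d=N^{-1/11+O(\sqrt c)}$. Eqs. (17) and (18) give

$$P^{(d,N)}_{m,n}=N^{-1/11+o(1)},\qquad\frac{P^{(d,N)}_{m,n}}{P^{(d,N)}_{1,1}}\to\frac{\Gamma(m-5/11)\,\Gamma(n-5/11)}{\Gamma(6/11)^2\,\Gamma(m)\,\Gamma(n)}.\tag{19}$$

The nearest neighbor graph thus has on average only $N^{10/11+o(1)}$ components. If $\log N=o(d^{1/3})$, then $\sqrt c\,\log N\to0$ and the dimensionality drops out:

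$$P^{(d,N)}_{m,n}\sim\frac6{\sqrt{11}}\;\frac{\Gamma(m-5/11)\,\Gamma(n-5/11)}{\Gamma(m)\,\Gamma(n)}\;\frac{1}{N^{1/11}\,(4\pi\log N)^{5/11}}.\tag{20}$$

As a check, $12/11=2/(1+5/6)$ is the known joint tail exponent [14] of the Gaussian pair in Eq. (6).

### 3.4. Dense Systems and the Thermodynamic Limit

Let $d\to\infty$ with $\lambda\to\lambda_0\in[0,\infty)$. By Eq. (10), the fraction in Eq. (17) tends to 1. By Eq. (11), $S$ converges in law to the symmetric infinitely divisible variable $S_{\lambda_0}$ defined by

$$\mathbb E\,e^{i\beta S_\lambda}=\exp\Big[-\lambda\int(1-\cos\beta s)\,\Pi(ds)\Big].$$

The functions $H_\gamma$ converge uniformly to the bounded function $H_1$. Together with Eq. (12), this gives $P^{(d,N)}_{m,n}\to F_{m,n}(\lambda_0)$, where

$$\boxed{\,F_{m,n}(\lambda)=e^{-\kappa\lambda}\binom{m+n-2}{m-1}\,\mathbb E\,\frac{e^{(n-m)S_\lambda/2}}{[2\cosh(S_\lambda/2)]^{m+n-1}}.}\tag{21}$$

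At $\lambda=0$ this is the random link law, Eq. (1). The law is normalized for every $\lambda$. Indeed, the negative binomial series gives $\sum_nF_{m,n}=e^{-\kappa\lambda}\,\mathbb E\,e^{S_\lambda/2}$, which equals 1 because $\kappa=\int[\cosh(s/2)-1]\,d\Pi$.

For mutual nearest neighbors, a Fourier transform gives

$$F_{1,1}(\lambda)=\int_{-\infty}^{\infty}\frac{d\beta}{2\cosh\pi\beta}\,\exp\Big[-\kappa\lambda-\lambda\int(1-\cos\beta s)\,\Pi(ds)\Big].\tag{22}$$

This function decreases strictly from $1/2$ to $0$.

If instead $\lambda\to\infty$ while $c\to\infty$, then $\lambda=o(d)$ and $\operatorname{Var}S\sim\lambda\int s^2d\Pi$. The fraction in Eq. (17) is $\exp[O(\lambda d^{-1}\log d)]$. Hence

$$P^{(d,N)}_{m,n}=(1+o(1))\,\frac{\Gamma(m-\frac12)\,\Gamma(n-\frac12)}{\Gamma(m)\,\Gamma(n)}\;\frac{\exp\!\big[-\kappa\lambda+O\big(\lambda(\lambda+\log d)/d\big)\big]}{\big(2\pi\lambda\int s^2d\Pi\big)^{1/2}}.\tag{23}$$

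The error in the exponent is always $o(\lambda)$, and it tends to zero when $\lambda=o(\sqrt d)$.

## 4. Exponentially Large Systems

Now let $d\to\infty$ with $c\to c_0\in(0,\infty)$. Write $D(\nu)$ for the relative entropy of $\nu$ with respect to the uniform measure on the square, and put $\Lambda(\nu)=\sup_{t\ge0}\Lambda_t(\nu)$. We show that, for all $m,n$,

$$\boxed{\,-\frac1d\log P^{(d,N)}_{m,n}\to I(c_0)=\min\{D(\nu):\Lambda(\nu)\ge c_0,\ \Lambda(\nu^{\mathsf T})\ge c_0\}-c_0>0.}\tag{24}$$

We use Sanov's theorem [15]. It states that the probability of $\nu_d\in\mathcal A$ is at most $e^{-d\inf_{\mathcal A}D+o(d)}$ for weakly closed $\mathcal A$, and at least this for weakly open $\mathcal A$.

**Properties of $\Lambda$.** The map $\Lambda$ is weakly continuous with values in $[0,\infty]$. Near a measure with $\int(x-y)^2d\nu>0$, the supremum can be restricted to bounded $t$. At the other measures $\Lambda=\infty$, and lower semicontinuity suffices.

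If $0<\Lambda(\nu)<\infty$, the maximizing $t$ satisfies $\int(x-y)^2d\nu=\int\mu_t(x)\,d\nu$, and $\Lambda(\nu)=\int h_t(x)\,d\nu$. By Eq. (A.2), $U=e^{-d\Lambda(\nu_d)+O(\log d)}$ whenever $\Lambda(\nu_d)$ stays in a compact subset of $(0,\infty)$.

**The minimizers.** The uniform measure on a small enough square at the origin satisfies both constraints and has finite entropy. The minimum is therefore finite, and it is attained by compactness. Let $\nu$ be a minimizer, and let $t,t'>0$ attain $\Lambda(\nu)$ and $\Lambda(\nu^{\mathsf T})$.

The difference $D(\nu)-\Lambda_t(\nu)$ is the relative entropy of $\nu$ with respect to the density $K_t(x,y)$. So $I\ge0$. If $I=0$, then $\nu$ has density $K_t(x,y)$ and also $K_{t'}(y,x)$. Comparing mixed derivatives of the logarithms gives $t=t'$, and then $\ell_t$ must be constant, which is false. Thus $I(c_0)>0$.

Next, both constraints hold with equality. Suppose that $\Lambda(\nu^{\mathsf T})>c_0$. Small mixtures of $\nu$ with any measure in the half-space $\{\Lambda_t\ge c_0\}$ then satisfy both constraints. By convexity, $\nu$ minimizes $D$ on that half-space.

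The uniform measure is outside the half-space, by Jensen's inequality. Hence $\Lambda_t(\nu)=c_0$, and $\nu$ has a Gibbs density proportional to $e^{-\gamma[t(x-y)^2+\ell_t(x)]}$ with $\gamma>0$. The conditional density of $y$ is then $K_{\gamma t}(x,\cdot)$, so the equation for $t$ reads $\int\mu_{\gamma t}\,d\nu=\int\mu_t\,d\nu$. This forces $\gamma=1$ and $D(\nu)=c_0$, contradicting $I>0$. The other constraint is treated in the same way.

**Upper bound.** Fix a small $\delta>0$. If $\Lambda(\nu_d)$ or $\Lambda(\nu_d^{\mathsf T})$ is below $c_0-\delta$, monotonicity in $R$ gives $N\max(U,V)\ge e^{\delta d/2}$ for large $d$. Such pairs are negligible by Eq. (3). For the others, use $g\le1$ in Eq. (2) and apply Sanov's theorem. Letting $\delta\to0$, with compactness and the lower semicontinuity of $D$, gives the upper bound on the probability in Eq. (24).

**Lower bound.** The minimizer has a density, and $B_{t,t'}<1$ off the diagonal. So $\int\log B_{t,t'}\,d\nu<-\eta$ for some $\eta>0$. Fix $0<\delta<\eta/2$.

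Since $\ell_t$ is smallest at the endpoints, $c_0=\Lambda_t(\nu)<-\ell_t(0)$, and likewise for $t'$. Mixing $\nu$ with a little of the uniform measure on a small square at the origin therefore increases both $\Lambda_t(\nu)$ and $\Lambda_{t'}(\nu^{\mathsf T})$. We obtain a measure of entropy at most $D(\nu)+\delta$ that lies, for some $\delta'>0$, in the open set of measures $\nu'$ with

$$\Lambda_t(\nu'),\ \Lambda_{t'}(\nu'^{\mathsf T})>c_0+\delta',\qquad\Lambda(\nu'),\ \Lambda(\nu'^{\mathsf T})<c_0+\delta,\qquad\int\log B_{t,t'}\,d\nu'<-\eta.$$

If $\nu_d$ is in this set and $d$ is large, then $e^{-d(c_0+2\delta)}\le U,V\le1/N$. Eq. (7) gives $W\le e^{-d(c_0+\eta)}$, which is much smaller than $U$ and $V$. The term $i=0$ of Eq. (2) is then at least $e^{-3(m+n)\delta d}$. Sanov's theorem and $\delta\to0$ complete the proof of Eq. (24).

## 5. Conclusion

At fixed dimensionality, the dependence of the neighborhood probabilities on $N$ reduces to $d$ gamma ratios, up to an exponentially small error. This answers the finite-size question left open in [6].

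At high dimensionality, mutual neighbors first become rare as $N$ grows and later return. Combining Eqs. (19) and (21)–(24), as $d,N\to\infty$,

$$P^{(d,N)}_{1,1}\to\tfrac12\iff N^{1/d}/d\to\infty,\qquad\qquad P^{(d,N)}_{1,1}\to0\iff N^{1/d}/d\to0.$$

A hypercube with free boundaries therefore reproduces the Poissonic values only if, for every constant $C$, it eventually contains more than $(Cd)^d$ points.

When $\log N$ is proportional to $d$, we have found the exponential rate but not the prefactor. Obtaining it would require showing that the minimizer in Eq. (24) is unique and nondegenerate.

## Appendix: Some Local Limit Estimates

### A.1. One Coordinate

For $t\le1$, the density $K_t(x,\cdot)$ lies between $1/e$ and $e$. For $t\ge1$, the variable $u=\sqrt t\,(z-x)$ has density proportional to $e^{-u^2}$ on an interval that contains $[0,1/2]$ or $[-1/2,0]$.

It follows that $\zeta=t(z-x)^2/\tau$ has bounded moments, uniformly in $x$ and $t$. Its density is at most $C\zeta^{-1/2}e^{-\zeta}$, and at least $1/C$ on $(0,1/4]$. Using also $t\,\partial_th_t=v_t$, we have uniformly

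$$v_t\asymp\tau^2,\qquad|t\,\partial_tv_t|\le Cv_t,\qquad\mu_t\asymp\frac\tau t,\qquad h_t\asymp t^2\ \ (t\le1),\qquad h_t=\tfrac12\log t+O(1)\ \ (t\ge1).\tag{A.1}$$

Now let $X$ be any point of the hypercube and $R=\sum_i\mu_t(X_i)$. If $d\tau^2\to\infty$, then uniformly in $X$ and $t$,

$$U=(1+o(1))\,\frac{\exp[-\sum_ih_t(X_i)]}{[\,2\pi\sum_iv_t(X_i)\,]^{1/2}}.\tag{A.2}$$

The proof is the tilting argument of Bahadur and Ranga Rao [16]. Draw the $z_i$ independently from $K_t(X_i,\cdot)$, and put $\Theta=t(|z-X|^2-R)$. Then $U=e^{-\sum_ih_t(X_i)}\,\mathbb E[e^\Theta;\Theta\le0]$.

The variable $\Theta/\tau$ is a centered sum of $d$ independent variables of the type $\zeta$. By the lower bound on their densities, their characteristic functions are at most $1-\min(\alpha^2,1)/C$ in modulus. By the upper bound and the Hausdorff–Young inequality, these functions are bounded in $L^3$. Fourier inversion then shows that the density of the standardized sum converges uniformly to $\Phi'$. Since $\operatorname{Var}\Theta=\sum_iv_t(X_i)\to\infty$, we get $\mathbb E[e^\Theta;\Theta\le0]\sim(2\pi\operatorname{Var}\Theta)^{-1/2}$, which proves Eq. (A.2).

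Finally, $\Psi(x)=\ell_t(x)+tx^2$ has second derivative $4t^2\operatorname{Var}_{K_t(x,\cdot)}z\asymp t\tau$. Therefore

$$\log B_{t,t}(x,y)=\Psi\Big(\frac{x+y}2\Big)-\frac{\Psi(x)+\Psi(y)}2\le-\frac{t\tau(x-y)^2}{C}.\tag{A.3}$$

### A.2. The Sums $T$ and $S$

We work in the setting of Sec. 3 and follow Stone's method for local limit theorems [17]. Put $\psi(\beta)=\langle1-\cos\beta s\rangle$. By the symmetry between $x$ and $y$, the characteristic function of $(\theta+c,s)$ is

$$\chi(\alpha,\beta)=\langle e^{i\alpha(\theta+c)}\cos\beta s\rangle.$$

Restrict $(\alpha,\beta)$ to a fixed compact set. Then $\psi(\beta)\asymp\beta^2\operatorname{Var}s$, and $\operatorname{Var}s\to0$. For small $t$ this holds because $|s|\le Ct$. For large $t$ it follows from Eq. (11), since $s^2\,\Pi(ds)$ gives positive mass to every neighborhood of zero.

In both cases $\langle|\theta+c|^3\rangle\le C\tau^3$ and $\langle|\theta+c|\,s^2\rangle\le C\tau\operatorname{Var}s$. Consequently,

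$$\chi=1-\tfrac12\sigma^2\alpha^2-\psi(\beta)+O\big(|\alpha|\tau\,[\sigma^2\alpha^2+\beta^2\operatorname{Var}s]\big).$$

For large $t$, we also have $|\chi|\to|1-i\alpha|^{-1/2}$ uniformly on the compact set, and this limit is below 1 for $\alpha\ne0$. Together, these facts give

$$|\chi|^d\le\exp\big[-(d\sigma^2\alpha^2+\beta^2\operatorname{Var}S)/C\big].$$

The integral of the right side over the compact set is $O(\omega)$. Majorize the indicator of a unit square by an integrable function with compactly supported Fourier transform. For any $d'$ between $d/3$ and $d$, this yields

$$\text{the sum of }d'\text{ copies of }(\theta,s)\text{ lies in any given unit square with probability at most }C\omega.\tag{A.4}$$

Let $\|f\|$ be the sum, over the unit squares of the integer lattice, of the suprema of $|f|$. For continuous $f$ with $\|f\|<\infty$, we claim that

$$\langle f(T,S)\rangle=\frac1{\sqrt{2\pi d\sigma^2}}\Big\langle\int f(u,S)\,du\Big\rangle+o(\omega).\tag{A.5}$$

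Suppose first that $f$ has a compactly supported Fourier transform. In the inversion formula, substitute $\alpha=\alpha'/\sqrt{d\sigma^2}$ and $\beta=\beta'/\sqrt{1+\operatorname{Var}S}$. For fixed $\alpha',\beta'$,

$$\chi^d=e^{-\alpha'^2/2}\,\langle e^{i\beta S}\rangle+o(1).$$

The mean of $T$ contributes the phase $e^{-i\alpha j_0}\to1$, and the transform of $f$ may be evaluated at $\alpha=0$. The bound on $|\chi|^d$ gives dominated convergence, which proves Eq. (A.5) for such $f$.

These functions are dense in the norm $\|\cdot\|$, by convolution with a band-limited approximate identity. Both averaged terms of Eq. (A.5) are at most $C\omega\|f\|$, by Eq. (A.4) and its one-dimensional analogue for $S$. This proves the claim. It also covers functions $f$ that vary with $\gamma$ and converge in this norm.

The same argument at $\alpha=0$ applies when $\operatorname{Var}S\to\infty$. Since $s$ is bounded, $\langle e^{i\beta'S/\sqrt{\operatorname{Var}S}}\rangle\to e^{-\beta'^2/2}$. For continuous, exponentially decaying $H$, we obtain

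$$\sqrt{2\pi\operatorname{Var}S}\;\langle H(S)\rangle\to\int H(u)\,du.\tag{A.6}$$
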